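\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\T{{\cal T}}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\osp{\mathfrak{osp}}
\def\lb{[\![}
\def\rb{]\!]}
\def\ch{\mathop{\rm char}\nolimits}
\def\Res{\mathop{\rm Res}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Gelfand-Zetlin bases for the Fock representations of the\\[1mm]
quantum superalgebra $U_q(\osp(2m+1|2n))$ of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Fock space of $m$ deformed parafermions and $n$ deformed parabosons is a lowest weight representation $V_q(p)$ of $U_q(\osp(2m+1|2n))$. For every complex order $p$ and every $q$ that is not a root of unity, an orthogonal Gelfand-Zetlin basis of $V_q(p)$ is constructed, with product formulas for the norms and for all matrix elements. The submodules of the corresponding induced module and the unitary cases for $q>0$ are determined. The limit $q\to1$ extends the construction of Stoilova and Van der Jeugt from positive integers $p$ to all complex $p$. At roots of unity, and for $m,n\geq1$, we find exactly the orders for which a Gelfand-Zetlin basis exists. It is then labelled by cylindric tableaux, and the generators act by the same rule.
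\end{abstract}

\section{Introduction}

Parabose and parafermi operators were introduced by Green~\cite{Green} as an alternative to canonical quantization. Their study belongs to the representation theory of Lie superalgebras: $m$ pairs of parafermions and $n$ pairs of parabosons, with relative parafermion relations, generate $\osp(2m+1|2n)$~\cite{Palev82}. The Fock space of order $p$ is the irreducible module $V(p)$ of lowest weight $[-\frac p2,\ldots,-\frac p2|\frac p2,\ldots,\frac p2]$.

Orthonormal bases and matrix elements were found for parabosons in~\cite{LSV} and for parafermions in~\cite{SV08}. The mixed system was solved by Stoilova and Van der Jeugt~\cite{SV}. For positive integers $p$ they gave a $\gl(m|n)$ Gelfand-Zetlin (GZ) basis of $V(p)$, and obtained the reduced matrix elements by solving a system of recurrences with computer algebra. Later work deals with a $\Z_2\times\Z_2$-graded version~\cite{SV18}, with expressions for the paraboson basis vectors~\cite{BV}, with a parity operator~\cite{SV26}, and with a resolution of $V(1)$~\cite{KS}. For $\so(2m+1)$ the reducibility of the underlying induced module is known~\cite{BJ}. All these results concern undeformed algebras.

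Deformed Green operators generate the quantum superalgebra $U_q(\osp(2m+1|2n))$~\cite{Had,Palev98}. The decomposition of the algebra of creation operators under $U_q(\gl(m|n))$ is given in~\cite{LP}. Representations by $q$-oscillators, which have order one, are explicit, also at roots of unity~\cite{PV,KOS}. Modules of higher integer order have been constructed inside tensor products~\cite{KO,KLO}. As far as we know, the matrix elements of~\cite{SV} have no deformed counterpart in the literature.

Here we obtain this counterpart and determine its range of validity. When $q$ is not a root of unity, we construct an orthogonal GZ basis with explicit matrix elements for every $p\in\C$ and every ordering of the parafermions and parabosons (Theorem~\ref{main}). We also find all submodules of the induced module (Theorem~\ref{structure}). These results remain true at $q=1$, where they contain the main theorem of~\cite{SV}. When $q$ is a root of unity, $q^2\ne1$, and $m,n\geq1$, a GZ basis exists only for special orders. Theorem~\ref{roots} lists all of them and gives the basis in each case.

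The proofs use neither Clebsch-Gordan coefficients nor a computer. Every matrix element is obtained from a residue of a rational function which is a product over the boxes of a tableau. This device comes from the theory of quantum affine and toroidal algebras and of quiver Yangians~\cite{FFJMM,Young,LY}. For the subalgebra $U_q(\gl(m|n))$ it gives a version of known formulas, see~\cite{Lu}. The exchange of $q$ with $-q^{-1}$ is used as in~\cite{KOS}. Cylindric tableaux appear in~\cite{GK}, and their role at roots of unity goes back to~\cite{Wenzl}. The ingredients specific to our problem are the rational function for the short root and the analysis of its poles.

Section~2 fixes the notation. Section~3 contains the construction and the structure of the modules. Roots of unity are treated in Section~4. In Section~5 we turn to the classical limit, unitarity and the Green operators, and Section~6 contains some closing remarks.

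\section{The quantum superalgebras $U_q(\osp(2m+1|2n))$}

Put $r=m+n$ and fix signs $s_1,\ldots,s_r$, of which $m$ are $+1$. The letter $i$ is {\em fermionic}, of parity $\langle i\rangle=0$, if $s_i=1$, and {\em bosonic}, of parity $\langle i\rangle=1$, if $s_i=-1$. In~\cite{SV} the fermionic letters come first. Let $q=e^\hbar$ with $q^2\neq1$, and write
\[
q^x=e^{\hbar x},\qquad \eta(x)=x-x^{-1},\qquad [x]=\eta(q^x)/\eta(q).
\]
The superalgebra $U_q=U_q(\osp(2m+1|2n))$ has commuting even generators $q^{\pm h_i}$ and generators $e_i,f_i$ of degree $\langle i\rangle+\langle i+1\rangle$, where $i=1,\ldots,r$ and $\langle r+1\rangle=0$. They satisfy
\begin{align}
&q^{h_j}e_iq^{-h_j}=q^{\delta_{ji}-\delta_{j,i+1}}e_i,\qquad
q^{h_j}f_iq^{-h_j}=q^{\delta_{j,i+1}-\delta_{ji}}f_i,\label{rel1}\\
&\lb e_i,f_j\rb=\delta_{ij}s_i[H_i],\qquad H_i=s_ih_i-s_{i+1}h_{i+1}\ (i<r),\quad H_r=s_rh_r,\label{rel2}
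\end{align}
where $\lb\cdot,\cdot\rb$ is the superbracket. One also imposes the Serre type relations, which turn the subalgebras generated by the $e_i$ and by the $f_i$ into Nichols algebras~\cite{Yamane,AA}. Of these we use only $e_i^2=f_i^2=0$ for $i<r$ and $s_i\neq s_{i+1}$.

Fix $p\in\C$. All modules and submodules are graded by occupation numbers $N=(N_1,\ldots,N_r)\in\Z^r$, with $h_i=N_i-s_ip/2$. The generator $e_i$ raises $N_i$ by one and, if $i<r$, lowers $N_{i+1}$ by one; $f_i$ does the opposite. Let $U_k$ be the subalgebra generated by the $q^{\pm h_j}$ and the $e_i,f_i$ with $i<k$, so that $U_r=U_q(\gl(m|n))$. A {\em GZ basis} is one that results from successive decompositions into simple modules along $U_r\supset U_{r-1}\supset\cdots\supset U_1$.

The induced module $\overline V_q(p)$ is generated by a vector $|0\rangle$ with $N=0$, subject to $f_i|0\rangle=0$ for all $i$ and $e_i|0\rangle=0$ for $i<r$. Its simple quotient is the {\em Fock space} $V_q(p)$. Both carry a symmetric bilinear form, the contravariant form, for which $e_i$ is adjoint to $f_i$ and the vacuum has square norm~1.

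We recall the standard description of a simple lowest weight module. One takes the span of all words in the $e_i$ applied to $|0\rangle$, using only \eqref{rel1}--\eqref{rel2}, and divides by the radical of the contravariant form. The Serre type relations then hold automatically. In particular, a simple module for \eqref{rel1}--\eqref{rel2} with a vacuum as above is $V_q(p)$. The pairing of two words is a Laurent polynomial in $q$ and $q^{p/2}$, divided by a power of $\eta(q)$.

\section{Explicit representations of $U_q(\osp(2m+1|2n))$}

\subsection{General considerations}

The box $b=(k,j)$ in row $k$ and column $j$ has content $c(b)=j-k$. We attach to it the number
\[
w_b=w(k,j)=(-1)^{k-1}q^{j-k}=q^{j-1}(-q^{-1})^{k-1}.
\]
A {\em tableau} $t$ is a filling of a Young diagram by letters $1,\ldots,r$, weakly increasing along rows and columns, with no fermionic letter repeated in a column and no bosonic letter repeated in a row. Empty boxes have $t(b)=r+1$, and $N_i$ is the number of entries $i$. The subtableau of entries $\le k$ is written $t^{(k)}$; the shapes of the $t^{(k)}$ encode the rows of a GZ pattern. The possible shapes form the set ${\cal H}$ of partitions with $\lambda_{m+1}\le n$, and the tableaux of shape $\lambda$ have generating function $s_\lambda({\bf x}|{\bf y})$~\cite[I.5, Ex.~23]{Mac}.

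A pair $x=(b,i)$ with $1\le i\le r$ is called an {\em atom} of level $i$. We identify $t$ with the set of atoms $\{(b,i):t(b)\le i\}$. Adding the atom $(b,i)$ changes the entry of $b$ from $i+1$ to $i$, and for $i=r$ it creates a box. Order the boxes row by row, each row from left to right. Order the atoms by their boxes, and within a box by decreasing level.

The tableau conditions say that an atom $(b,i)$ requires the presence of certain earlier atoms. These are $(b,i+1)$ if $i<r$, and one atom of level $i$ or $i-1$ in each of the left and upper neighbours of $b$. A requirement of level $0$ forbids the atom. Consequently unions and intersections of tableaux are tableaux, and so are the initial segments $t_{<x}=\{y\in t:y<x\}$.

Introduce the rational functions
\[
\varphi_s(z)=\frac{\eta(q^sz)}{\eta(z)}\quad(s=\pm1),\qquad
\omega(z)=\frac{z^2-1}{(z-q)(z+q^{-1})},
\]
and put
\begin{equation}
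\chi_{ii}=\varphi_{s_i},\quad \chi_{i,i+1}=\varphi_{-s_{i+1}},\quad \chi_{ri}=\omega\quad(i<r),\qquad
\chi_{rr}=\omega\varphi_{s_r}.
\end{equation}
All other $\chi_{ij}$, including $\chi_{i,r+1}$, are equal to 1. For a tableau $t$ define
\begin{equation}
\psi_i^t(z)=\prod_b\chi_{i,t(b)}(z/w_b)\quad(i<r),\qquad
\psi_r^t(z)=q^{-p/2}\,\frac{z-q^p}{z-1}\prod_b\chi_{r,t(b)}(z/w_b).
\label{psi}
\end{equation}
Then
\begin{equation}
\psi_i^t(\infty)=q^{H_i},\qquad\psi_i^t(0)=q^{-H_i}.
\label{ends}
\end{equation}
Adding an atom $(b,j)$ multiplies $\psi_i^t(z)$ by $g_{ij}(z/w_b)$, where $g_{ij}=\chi_{ij}/\chi_{i,j+1}$. We have $g_{ij}=1$ for $|i-j|>1$, and for $i<r$
\[
g_{ii}=\frac{\varphi_{s_i}}{\varphi_{-s_{i+1}}},\qquad g_{i,i+1}=\varphi_{-s_{i+1}},\qquad g_{i+1,i}=\frac1{\varphi_{s_{i+1}}}.
\]
The function $g_{rr}(z)$ is $(qz-1)/(z-q)$ if $s_r=1$ and $(z+q)/(qz+1)$ if $s_r=-1$. Since $\varphi_s(1/z)=\varphi_{-s}(z)$, it follows that
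\begin{equation}
g_{ij}(z)g_{ji}(1/z)=1,\qquad g_{ii}(1)=-(-1)^{\deg e_i}.
\label{g}
\end{equation}

Let $\T$ be a set of tableaux containing $\emptyset$. A box $b$ is {\em $i$-movable} in $t\in\T$ if adding or removing the atom $(b,i)$ gives another element of $\T$. We call $\T$ {\em admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\T$ is closed under unions, intersections and initial segments.
\item[(A2)] On the boxes that occur in $\T$ and have a given value of $w_b^2$, every $t\in\T$ is weakly increasing.
\item[(A3)] For $t\in\T$ all poles of $\psi_i^t$ are simple. They are the points $\pm w_b$ if $i<r$, and $w_b$ if $i=r$, where $b$ runs over the $i$-movable boxes. Different boxes give different poles.
\end{itemize}
For $x=(b,i)$ let $\rho(t,x)$ be the residue of $\psi_i^t(z)\,dz/z$ at $w_b$, multiplied by $2$ if $i<r$. If $x\notin t$ and both $t$ and $t+x$ lie in $\T$, set
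\begin{equation}
R(t,x)=\frac{s_i\,\rho(t+x,x)}{\eta(q)},\qquad
E(t,x)=\prod_{b'>b}(-1)^{\langle t(b')\rangle\deg e_i}\,\chi_{i,t(b')}(w_b/w_{b'}).
\label{RE}
\end{equation}
On the space $\C\T$ with basis $|t\rangle$, $t\in\T$, define
\begin{equation}
e_i|t\rangle=\sum_xE(t,x)\,|t+x\rangle,\qquad
f_i|t\rangle=\sum_x\frac{R(t-x,x)}{E(t-x,x)}\,|t-x\rangle.
\label{action}
\end{equation}
The sums run over the atoms of level $i$ that can be added to, respectively removed from, $t$ within $\T$.

\begin{prop}\label{general}
Let $\T$ be admissible.

\noindent{\rm(a)} The numbers \eqref{RE} are finite and nonzero, and the operators \eqref{action} satisfy \eqref{rel1}--\eqref{rel2}. The operator $e_i$ is adjoint to $f_i$ for the form in which the $|t\rangle$ are orthogonal and
\begin{equation}
\langle t|t\rangle=\prod_{x\in t}R(t_{<x},x).
\label{norm}
\end{equation}

\noindent{\rm(b)} Every $U_r$-submodule of $\C\T$ is spanned by tableaux. The tableaux with a given shape and given entries $>k$ span a simple $U_k$-module.

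\noindent{\rm(c)} $\C\T$ is the Fock space $V_q(p)$, and the $|t\rangle$ form a GZ basis.
\end{prop}

\proof (a) By (A3), $R(t,x)\ne0$. Suppose that $t$, $t+x$, $t+y$, $t+x+y$ are four elements of $\T$, with $x=(b,i)$ and $y=(b',j)$; we call this a square. Both $\psi_i^{t+x}$ and $\psi_i^{t+x+y}$ have a simple pole at $w_b$. Hence $g(x,y)=g_{ij}(w_b/w_{b'})$ is finite and nonzero, and
\begin{equation}
R(t+y,x)=g(x,y)R(t,x),\qquad g(x,y)g(y,x)=1.
\label{sqR}
\end{equation}
Write $\epsilon(x,y)=(-1)^{\deg e_i\deg e_j}$. Splitting each box into its atoms gives
\[
E(t,x)=\prod_{y\in t,\ y>x}\epsilon(x,y)\,g(x,y).
\]
For each $y$ in this product, $x$ and $y$ form a square over $t_{<y}$, because its four corners are initial segments of $t$ or of $t+x$. So $E(t,x)$ is finite and nonzero. Considering the cases $y>x$ and $y<x$, we get for every square
\begin{equation}
E(t,y)E(t+y,x)=\epsilon(x,y)\,g(x,y)\,E(t,x)E(t+x,y).
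\label{sqE}
\end{equation}

Relation \eqref{rel1} is clear. An off-diagonal entry of $\lb e_i,f_j\rb$ leads from a tableau $t+y$ to a tableau $t+x$, with $x\ne y$. Their intersection and union lie in $\T$, so we have a square. The entries of $e_if_j$ and of $f_je_i$ are
\[
\frac{R(t,y)E(t,x)}{E(t,y)}\qquad\hbox{and}\qquad\frac{E(t+y,x)R(t+x,y)}{E(t+x,y)}.
\]
By \eqref{sqR} and \eqref{sqE} their ratio is $\epsilon(x,y)$, so the entry of the bracket vanishes.

Diagonal entries occur only for $i=j$. By \eqref{g}, $\rho(t+x,x)=-(-1)^{\deg e_i}\rho(t,x)$. The diagonal entry at $t$ is therefore
\[
\sum_{x\ {\rm removable}}R(t-x,x)-(-1)^{\deg e_i}\sum_{x\ {\rm addable}}R(t,x)
=\frac{s_i}{\eta(q)}\sum_{b\ i{\textrm{-movable}}}\rho(t,(b,i)).
\]
For $i<r$ the function $\psi_i^t$ is even. So by (A3) the last sum is, for every $i$, the sum of all residues of $\psi_i^t\,dz/z$ in $\C\setminus\{0\}$. By \eqref{ends} it equals $q^{H_i}-q^{-H_i}$. This proves \eqref{rel2}.

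Finally, \eqref{sqR} gives
\[
\frac{\langle t+x|t+x\rangle}{\langle t|t\rangle}=R(t_{<x},x)\prod_{y\in t,\ y>x}g(y,x)=\frac{R(t,x)}{E(t,x)^2},
\]
which is the adjointness of $e_i$ and $f_i$.

(b) We claim that a $U_k$-submodule $W$ is stable under the projections that fix the value of $t^{(k)}$. For $k=1$ this holds because $N_1$ determines $t^{(1)}$. Assume it for some $k<r$, and let $W$ be a $U_{k+1}$-submodule. The parts $e_{k,b}$ and $f_{k,b}$ of $e_k$ and $f_k$ that change a given box $b$ are distinguished by their effect on $t^{(k)}$, so they preserve $W$. The operators $e_{k,b}f_{k,b}$ and $f_{k,b}e_{k,b}$ are diagonal. Their eigenvalues on $|t\rangle$ give the poles and residues of $\psi_k^t$, so together with $N$ they determine $\psi_k^t$.

From $\psi_k^t$ and $t^{(k)}$ we recover $\prod_{t(b)=k+1}\varphi_{-s_{k+1}}(z/w_b)$. Let $n_i(c)$ denote the number of entries $i$ in boxes with $w_b^2=q^{2c}$. The order of the pole of this product at $q^c$ is $n_{k+1}(c)-n_{k+1}(c-s_{k+1})$. These differences and $N_{k+1}$ determine all $n_{k+1}(c)$, and hence $t^{(k+1)}$ by (A2). Decomposing $W$ into joint eigenspaces proves the claim for $k+1$.

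For $k=r$ this is the first assertion. Let $t,t'$ have the same shape and the same entries $>k$. By (A1), each of them is reached from $t\cap t'$ within $\T$ by adding its missing atoms in increasing order. These atoms have levels $<k$, and all coefficients involved are nonzero. With the claim, this proves the second assertion.

(c) A nonzero submodule contains a tableau by (b). Removing atoms leads to $|\emptyset\rangle$, and adding atoms leads to every tableau. So $\C\T$ is simple, with vacuum $|\emptyset\rangle$. The basis is a GZ basis by (b). \qed

\subsection{Computation of the matrix elements}

In the rest of this section $q$ is not a root of unity. We shall use the following symmetry. Transpose all tableaux, replace each $s_i$ by $-s_i$ and $q$ by $-q^{-1}$, and keep the number $q^{p/2}$ fixed. This preserves the $w_b$ and changes the $\psi_i^t$ at most by a sign.

\begin{lemm}\label{poles}
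If $q^p\notin\pm q^{\Z}$, the set of all tableaux is admissible.
\end{lemm}

\proof Only (A3) needs a proof. First let $i<r$. The order of the pole of $\psi_i^t$ at $\pm q^c$ is
\begin{equation}
n_i(c)-n_i(c+s_i)+n_{i+1}(c)-n_{i+1}(c-s_{i+1}).
\label{order}
\end{equation}
The entries $i$ and $i+1$ fill a skew diagram $\theta$. By transposition we may assume $s_i=1$.

Suppose $s_{i+1}=1$. A column of $\theta$ with two boxes contains no movable box and contributes zero to \eqref{order}. The remaining boxes of a row form an interval. Let its contents be $a,\ldots,a'$, with entries $i$ at $a,\ldots,d-1$ and entries $i+1$ at $d,\ldots,a'$. It contributes poles at the contents $d-1$, $d$ and zeros at $a-1$, $a'+1$. The poles that survive belong to its last $i$ and its first $i+1$, when these exist, and these are its movable boxes. Different intervals lie in different rows and columns, so their contents differ by at least~2. There is thus no further coincidence or cancellation involving a pole.

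Suppose $s_{i+1}=-1$. A box of $\theta$ with a right neighbour in $\theta$ must contain $i$, and a box with an upper neighbour in $\theta$ must contain $i+1$. Hence $\theta$ contains no $2\times2$ block and meets each diagonal at most once. The movable boxes are those that have neither of these two neighbours. Since $\theta$ is a skew diagram, they are the boxes of content $c$ for which $\theta$ misses the diagonal $c+1$. This agrees with \eqref{order}, which now reads $(n_i+n_{i+1})(c)-(n_i+n_{i+1})(c+1)$.

Now let $i=r$, where we may assume $s_r=1$. Let $\lambda$ and $\mu$ be the shapes of $t$ and $t^{(r-1)}$. The product \eqref{psi} telescopes along each row. Taking rows $1,\ldots,L$ gives
\begin{equation}
\psi_r^t(z)=q^{N_r-p/2}\,\frac{z-q^p}{z-w(L+1,1)}\prod_{k=1}^L
\frac{(z-w(k,\mu_k))(z-w(k+1,\mu_k+1))}{(z-w(k,\lambda_k))(z-w(k,\lambda_k+1))}.
\label{rows1}
\end{equation}
Choose $L$ with $\lambda_L=0$ and put $\mu_0=p$, so that $w(1,\mu_0+1)=q^p$. Then
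\begin{equation}
\psi_r^t(z)=q^{N_r-p/2}\prod_{k=1}^L
\frac{(z-w(k,\mu_k))(z-w(k,\mu_{k-1}+1))}{(z-w(k,\lambda_k))(z-w(k,\lambda_k+1))}.
\label{rows2}
\end{equation}
The $k$th factor has a pole at $w(k,\lambda_k)$ exactly when $\lambda_k\ne\mu_k$, and at $w(k,\lambda_k+1)$ exactly when $\lambda_k\neq\mu_{k-1}$. These are the conditions for the two boxes to be $r$-movable. Their contents then lie strictly between $\mu_k-k$ and $\mu_{k-1}-(k-1)$, with no upper bound for $k=1$. Every zero is $q^p$ or of the form $\pm q^{\mu_j-j}$ with $j\geq1$. So these poles are distinct and are not cancelled. \qed

To write the residues in closed form, put $D_j(x)=q^{x/2}-(-1)^jq^{-x/2}$. If a box can be added in row $k$ of $\lambda$, define
\begin{equation}
\Gamma_k(\lambda)=\Bigl[\frac{\lambda_{k-1}-\lambda_k}2\Bigr]
\prod_{j\ge1,\ j\ne k}\frac{D_{j-k}(\lambda_k-\lambda_{j-1}+j-k)}{D_{j-k}(\lambda_k-\lambda_j+j-k)},
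\qquad\lambda_0=p.
\label{Gamma}
\end{equation}
Almost all factors are equal to 1. This single expression takes the place of the three families of reduced matrix elements in~\cite{SV}.

\begin{theo}\label{main}
Suppose that $q$ is not a root of unity, and let $p\in\C$. The tableaux form an orthogonal GZ basis of $\overline V_q(p)$, with square norms \eqref{norm}. The generators act by \eqref{action}, where $E$ is the product \eqref{RE} and $R$ is as follows. Write $d=c(b)-c(b')$. For $i<r$,
\begin{equation}
R(t,(b,i))=\prod_{t(b')=i}\frac{[d+s_i]}{[d]}\prod_{t(b')=i+1,\ b'\ne b}\frac{[d-s_{i+1}]}{[d]}.
\label{Ri}
\end{equation}
Here pairs of entries $i,i+1$ in one column are omitted if $s_i=s_{i+1}=1$, and such pairs in one row are omitted if $s_i=s_{i+1}=-1$. If $t$ has shape $\lambda$ and $b=(k,\lambda_k+1)$, then
\begin{equation}
R(t,(b,r))=\Gamma_k(\lambda)\prod_{t(b')=r}\frac{[d+s_r]}{[d]}.
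\label{Rr}
\end{equation}
\end{theo}

\proof Assume first that $q^p\notin\pm q^\Z$, so that Proposition~\ref{general} applies. For $i<r$, the box $b$ contributes $\varphi_{s_i}(z/w_b)$ to $\psi_i^{t+x}$, and this factor times $dz/z$ has residue $s_i\eta(q)/2$. So $R(t,x)$ is the product of the other factors at $z=w_b$. The omitted pairs cancel identically, and the remaining boxes have $d\ne0$ by the proof of Lemma~\ref{poles}. As $\varphi_s(\pm q^d)=[d+s]/[d]$, we get \eqref{Ri}.

For $i=r$ we have $R(t,x)=-\rho(t,x)/\eta(q)$ by \eqref{g}. Formula \eqref{rows2} with $\mu=\lambda$ evaluates the product of the factors $\omega$. Hence, for either sign $s_r$,
\[
\psi_r^t(z)=q^{-p/2}\prod_{j=1}^L\frac{z-w(j,\lambda_{j-1}+1)}{z-w(j,\lambda_j+1)}\prod_{t(b')=r}\varphi_{s_r}(z/w_{b'}).
\]
The entries $r$ of $t+x$ lie on different diagonals, so the last product is regular at $w_b$. In the first product substitute
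\[
w_b-w(j,a+1)=(-1)^{k-1}q^{(c(b)+a+1-j)/2}D_{j-k}(\lambda_k-a+j-k).
\]
The $j$th factor produces the power $q^{(\lambda_{j-1}-\lambda_j)/2}$ in the residue. These powers together cancel $q^{-p/2}$, and \eqref{Rr} follows.

The numbers $E$ and \eqref{Ri} do not depend on $p$, and \eqref{Rr} is a Laurent polynomial in $q^{p/2}$. Therefore all relations of $U_q$, the adjointness and Proposition~\ref{general}(b) persist for every $p$. As $E\ne0$, part (b) shows that the resulting module is generated by $|\emptyset\rangle$. It is thus a quotient of $\overline V_q(p)$. By the Poincar\'e-Birkhoff-Witt theorem~\cite{Yamane,AA}, $\overline V_q(p)$ has the same character as the undeformed induced module. That character is ${\bf x}^{-p/2}{\bf y}^{p/2}\sum_{\lambda\in{\cal H}}s_\lambda({\bf x}|{\bf y})$, by the Cummins-King identity~\cite[Section~3.1]{SV}. So the quotient map is an isomorphism. \qed

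\subsection{Structure of $V_q(p)$ and its character}

In \eqref{Gamma} only the numerator containing $\lambda_0=p$ can vanish, and it does so exactly when $w_b=q^p$. Call a box {\em critical} if it occurs in some $\lambda\in{\cal H}$ and satisfies $w_b=q^p$. The critical boxes lie on one diagonal, and we list them as $b_1<\cdots<b_J$, with $J\geq0$. If $q^p=q^c$ with $c\in\Z$, they are the boxes of content $c$ in odd rows. If $q^p=-q^c$, they are those in even rows. Otherwise there are none.

\begin{theo}\label{structure}
Let $M_j$ be the span of the tableaux whose shape contains $b_j$. The submodules of $\overline V_q(p)$ are exactly
\[
\overline V_q(p)=M_0\supset M_1\supset\cdots\supset M_J\supset0.
\]
In particular, the tableaux that avoid $b_1$ form an orthogonal GZ basis of $V_q(p)$, with the action of Theorem~\ref{main}, and
\[
\ch V_q(p)={\bf x}^{-p/2}{\bf y}^{p/2}\sum_{\lambda\in{\cal H},\ b_1\notin\lambda}s_\lambda({\bf x}|{\bf y}).
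\]
For $J=0$ the condition involving $b_1$ is absent.
\end{theo}

\proof A coefficient in \eqref{action} vanishes exactly when $f_r$ removes a critical box. Hence the $M_j$ are submodules. Let $W$ be any submodule; it is spanned by tableaux. Take a tableau in $W$ that contains exactly $j$ critical boxes. Let $\nu$ be the rectangle with corner $b_j$, and $\nu=\emptyset$ if $j=0$. Removing the atoms outside $\nu$ in decreasing order shows that $W$ contains a tableau of shape $\nu$. By Proposition~\ref{general}(b) it contains all of them, and adding atoms gives $M_j\subset W$. For the least $j$ that occurs, $W=M_j$. \qed

For a positive integer $p$ and $m\geq1$ one has $b_1=(1,p+1)$, which is the condition $\lambda_1\le p$ of~\cite{SV}. For a negative integer $p$ the first critical box is $(1-p,1)$ if $p$ is even and $(2-p,2)$ if $p$ is odd, provided that this box lies in the $(m|n)$-hook. Every other composition factor also has an explicit tableau basis, by the theorem.

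\section{Representations at roots of unity}

Let $q^2$ be a primitive $\ell$th root of unity, $\ell\geq2$. For positive integers $\alpha,\beta$, call a tableau {\em $(\alpha,\beta)$-cylindric} if it has at most $\alpha$ columns and the tableau conditions still hold when $(k,\alpha)$ is regarded as the left neighbour of $(k+\beta,1)$, for all $k\geq1$. There are finitely many such tableaux.

\begin{theo}\label{roots}
In each of the following cases the set $\T$ is admissible.
\begin{itemize}
\item[\rm(i)] $q^p=1$, and $\T=\{\emptyset\}$.
\item[\rm(ii)] $q^p=q$ (respectively $q^p=-q^{-1}$), and $\T$ consists of the tableaux with at most one column (respectively row) in which every letter occurs fewer than $\ell$ times.
\item[\rm(iii)] $q^p=q^\alpha=(-q^{-1})^\beta$ for positive integers with $\alpha+\beta=\ell$, and $\T$ consists of the $(\alpha,\beta)$-cylindric tableaux.
\end{itemize}
Hence $V_q(p)$ has the orthogonal GZ basis $\T$, with action and norms \eqref{RE}--\eqref{norm}.

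If $m,n\ge1$ and $q^p$ is not as in {\rm(i)--(iii)}, then $V_q(p)$ is not completely reducible over $U_q(\gl(m|n))$, and so it has no GZ basis.
\end{theo}

\subsection{Existence of the basis}

Case (i) is trivial. In the other cases the additional conditions forbid some atoms or make atoms require earlier atoms, so (A1) holds.

Let $t$ be $(\alpha,\beta)$-cylindric with $\alpha+\beta=\ell$. Put entries $0$ in the boxes $(k,j)$ with $k\le0$ and $1\le j\le\alpha$, and extend $t$ to $\Z^2$ by $t(k+\beta,j-\alpha)=t(k,j)$. The cylindric conditions become the ordinary tableau conditions for the entries $1,\ldots,r$ of this periodic array. A period changes the content by $\ell$. Therefore the boxes of $t$ with $w_b^2=q^{2c}$ correspond, in order, to the boxes of the array on the single diagonal $c$. This gives (A2). It also shows that the order \eqref{order} can be read off in the periodic array. The argument of Lemma~\ref{poles} for $i<r$ applies to that array without change.

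It remains to check (A3) for $i=r$. In case (iii) the numbers $w_b$ are themselves periodic, so $\psi_r^t$ may be computed in any fundamental domain. Transposition of the array exchanges $\alpha$ and $\beta$ and preserves the hypothesis, so we may take $s_r=1$. Use the rows $1,\ldots,\beta$ of the array as fundamental domain. Let $\lambda_k$ and $\mu_k$ be the last columns of row $k$ with entry $\le r$ and $<r$, respectively. Then \eqref{rows1} holds with $L=\beta$. Here
\[
w(\beta+1,1)=q^p,\qquad w(\beta+1,\mu_\beta+1)=w(1,\mu_0+1),\qquad \mu_0=\mu_\beta+\alpha .
\]
So \eqref{rows2} holds with this $\mu_0$. The intervals from $\mu_k-k$ to $\mu_{k-1}-(k-1)$, for $1\le k\le\beta$, cover $\Z/\ell\Z$ and meet only in endpoints. As before, the poles correspond to the movable boxes and lie in the interiors, while the zeros lie at endpoints. This proves (A3).

In case (ii) we may assume $q^p=q$, by transposition. Then $\T$ is the set of $(1,\ell-1)$-cylindric tableaux. Write $w_k=w(k,1)$ and let $t$ have $K$ boxes. The product \eqref{psi} telescopes, and up to a constant $\psi_r^t$ equals
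\[
\frac{z+w_K}{z-w_{K+1}},\qquad\frac{z+w_{K+1}}{z-w_K},\qquad\frac{z^2-w_{K-N_r}^2}{(z-w_K)(z-w_{K+1})}
\]
in the three cases $(s_r,N_r)=(1,0)$, $(s_r,N_r)=(1,1)$ and $s_r=-1$. The last function has a pole at $w_K$ exactly when $N_r>0$, and at $w_{K+1}$ exactly when $N_r<\ell-1$. In all three cases (A3) holds. Proposition~\ref{general} now gives the first part of the theorem.

\subsection{Necessity of the conditions}

For generic $q$ and $p$ the contravariant form vanishes on all words having some $N_i<0$, by Section~3. The pairings are Laurent polynomials up to powers of $\eta(q)$, so this remains true for all $q$ and $p$. Hence all occupation numbers in $V=V_q(p)$ are nonnegative.

Let $V^{(k)}$ be the part of $V$ with $N_{k+1}=\cdots=N_r=0$. The operator $B_k=e_ke_{k+1}\cdots e_r$ raises $N_k$ by one and fixes the other $N_i$. Its adjoint is $B_k^*=f_r\cdots f_k$. We claim that
\begin{equation}
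B_k^*B_k=s_kB_kB_k^*+[p/2-s_kN_k]\qquad\hbox{on }V^{(k)}.
\label{BB}
\end{equation}
For $k=r$ this is \eqref{rel2}. Assume it for $k+1$, and write $B=B_{k+1}$, $s=s_{k+1}$. Let $v\in V^{(k)}$ be homogeneous and put $a=s_kN_k$. Then $e_kv=B^*v=0$ and $e_kf_kv=s_k[a]v$. Moreover $f_ke_k=s_ks\,e_kf_k-s[H_k]$. The pairs $e_k,B^*$ and $f_k,B$ supercommute, with the same sign. Therefore
\begin{align*}
B^*f_ke_kBv&=s_ks\,e_kB^*Bf_kv-s[a-s][p/2]v\\
&=s_kB_kB_k^*v+s\bigl([p/2-s][a]-[a-s][p/2]\bigr)v.
\end{align*}
The last coefficient equals $[p/2-a]$, which proves \eqref{BB}.

Put $\kappa_k=s_kq^{s_k}$. For $v\in V^{(k-1)}$, induction on $j$ in \eqref{BB} gives
\begin{equation}
B_k^*B_k^jv=\gamma_k(j)B_k^{j-1}v,\qquad
\gamma_k(j)=s_k^{j-1}\,\frac{1-\kappa_k^j}{1-\kappa_k}\cdot\frac{q^{p/2}\kappa_k^{1-j}-q^{-p/2}}{\eta(q)}.
\label{gamma}
\end{equation}
Let $P_k$ be the least $j\geq0$ with $\kappa_k^{j+1}=1$ or $\kappa_k^j=q^p$. Then $\gamma_k(j)\ne0$ for $1\le j\le P_k$.

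Now let $m,n\geq1$ and suppose that (i)--(iii) fail. Choose $i<r$ with $s_i\ne s_{i+1}$, so that $\{\kappa_i,\kappa_{i+1}\}=\{q,-q^{-1}\}$. As (i) and (ii) fail, $P_i,P_{i+1}\ge2$. Suppose $P_i+P_{i+1}\le\ell$. Then both numbers are at most $\ell-2$, which forces $q^p=\kappa_i^{P_i}=\kappa_{i+1}^{P_{i+1}}$. Squaring gives $P_i+P_{i+1}=\ell$, and this is case (iii). We conclude that $P_i+P_{i+1}>\ell$.

Choose $1\le a\le P_i$ and $1\le j\le P_{i+1}$ with $a+j=\ell+1$. Put $B=B_{i+1}$, $v=B_i^{a-1}|0\rangle$ and $v'=B_iv=e_iBv$. Since $f_i$ supercommutes with $B$, formula \eqref{gamma} gives
\begin{align*}
(e_iB^jv,B^{j-1}v')&=\pm(B^jv,B^{j-1}f_iv')=\pm\gamma_{i+1}(j)\cdots\gamma_{i+1}(2)\,(Bv,f_iv')\\
&=\pm\gamma_{i+1}(j)\cdots\gamma_{i+1}(2)\,\gamma_i(a)\cdots\gamma_i(1)\neq0.
\end{align*}
Let $Z$ be the part of $V$ on which $N_i+N_{i+1}=\ell$ and all other $N_k$ vanish. It contains $B^jv$, so $e_i$ is nonzero on $Z$. On $Z$ we have $[H_i]=[\pm\ell]=0$. Thus $e_i$ and $f_i$ anticommute there and have square zero.

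Let $W$ be a simple $U_r$-submodule of $V$, and let $u\in W\cap Z$ be homogeneous and nonzero. Then $W$ is spanned by words applied to $u$ in which the $e_k$ act before the $f_k$. A word containing $e_k$ with $k>i$ gives zero, because it makes $N_{k+1}+\cdots+N_r$ negative. Of the other words, those containing $f_k$ with $k>i$ lead out of $Z$. So $W\cap Z\subset U_{i+1}u$. Now order the words of $U_{i+1}$ so that the $f_k$ act first. The same argument with $N_1+\cdots+N_k$ excludes the indices $k<i$.

It follows that $W\cap Z$, when nonzero, is a simple graded module for $e_i$ and $f_i$. These generate a nilpotent algebra on $Z$, so they vanish on $W\cap Z$. If $V$ were a sum of simple $U_r$-modules, $e_i$ would vanish on $Z$. This contradiction completes the proof of Theorem~\ref{roots}. \qed

For $n=0$ the character in case (iii) is ${\bf x}^{-p/2}$ times the sum of all cylindric Schur functions of the given period. Determinantal formulas for such sums were proved in~\cite{HKKO}; here they become character formulas for simple $U_q(\so(2m+1))$-modules.

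\section{The deformed parastatistics Fock space}

Let $\hbar\to0$ with $p$ fixed. Then $[x]\to x$, and $D_j(x)/D_j(y)$ tends to $x/y$ for even $j$ and to $1$ for odd $j$. Hence
\begin{equation}
\Gamma_k(\lambda)\ \longrightarrow\ \frac{\lambda_{k-1}-\lambda_k}2
\prod_{j\ne k,\ j\equiv k\ ({\rm mod}\ 2)}\frac{\lambda_k-\lambda_{j-1}+j-k}{\lambda_k-\lambda_j+j-k},\qquad\lambda_0=p.
\label{limit}
\end{equation}
Every $R(t,x)$ has a finite limit. It is zero only when $x$ creates a box of content $p$ in an odd row. Taking $p\notin\Z$ in \eqref{sqR} shows that $g(x,y)$ has a finite nonzero limit for every square, and hence so has $E(t,x)$. The proof of Proposition~\ref{general}(b) remains valid with $\psi_k^t(q^u)$ replaced by its limit, a rational function of $u$ with value 1 at infinity. Consequently {\em Theorems~\ref{main} and~\ref{structure} hold at $q=1$ for every $p\in\C$}, the critical boxes being those of content $p$ in odd rows.

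For $q>0$ and real $p$ all coefficients are real, and the contravariant form extends to a Hermitian form.

\begin{theo}\label{unitary}
Let $\hbar$ and $p$ be real, where $q=1$ is allowed. The form on $V_q(p)$ is positive definite if and only if $p$ is a nonnegative integer, or $m=0$ and $p>n-1$. The normalized vectors $|t)=|t\rangle/\sqrt{\langle t|t\rangle}$ then satisfy, for $x=(b,i)$,
\begin{equation}
(t+x|e_i|t)=(t|f_i|t+x)=(-1)^{\sigma\deg e_i}\sqrt{R(t,x)},
\label{orthonormal}
\end{equation}
where $\sigma$ is the number of bosonic entries of $t$ in boxes after $b$.
\end{theo}

\proof For a nonzero integer $d$ one has $[d\pm1]/[d]\geq0$. The products of such factors in \eqref{Ri} and \eqref{Rr} are nonzero, hence positive. In \eqref{Gamma}, the factors with $j-k$ odd are positive. In the other quotients with $j\geq2$ both arguments have the sign of $j-k$. So $\Gamma_k(\lambda)$ is positive for even $k$, and has the sign of $p-c(b)$ for odd $k$. By \eqref{norm}, $\langle t|t\rangle$ has the sign of $\prod(p-c(b))$, taken over the boxes of $t$ in odd rows.

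In the cases listed, all boxes that occur in $V_q(p)$ have $c(b)<p$. In every other case some tableau with one row has negative square norm. In the positive definite cases, \eqref{sqR} shows that $g(x,y)>0$ for squares in $V_q(p)$. So $E(t,x)$ has the sign $(-1)^{\sigma\deg e_i}$, and \eqref{orthonormal} follows from $\langle t+x|t+x\rangle/\langle t|t\rangle=R(t,x)/E(t,x)^2$. \qed

Take $q=1$, $p$ a positive integer and the fermionic letters first. The chain of subalgebras is multiplicity free, so the $|t)$ are the basis vectors of~\cite{SV} up to phases.

Up to conventions, the deformed Green operators of~\cite{Palev98} are
\begin{equation}
c_r^+=\sqrt2\,e_r,\qquad c_j^+=e_jc_{j+1}^+-\epsilon_jq^{-s_{j+1}}c_{j+1}^+e_j,\qquad
\epsilon_j=(-1)^{\langle j+1\rangle\deg e_j},
\label{green}
\end{equation}
together with their adjoints $c_j^-$. At $q=1$ they are the parafermion and paraboson operators of~\cite{SV}, with $e_j=\frac12\lb c_j^+,c_{j+1}^-\rb$ for $j<r$. Their matrix elements are again single products. Let $C_j(t',t)$ be the coefficient of $|t'\rangle$ in $c_j^+|t\rangle$. It vanishes unless $t'=t+x_j+\cdots+x_r$, with one atom $x_k$ of each level $k\geq j$.

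\begin{prop}
One has $C_r(t+x_r,t)=\sqrt2\,E(t,x_r)$. For $j<r$, let $d$ be the content of the box of $x_j$ minus that of the box of $x_{j+1}$, and put $s=s_{j+1}$. Then
\[
C_j(t',t)=\begin{cases}
\dfrac{q^{-d}}{[1-sd]}\,E(t'-x_j,x_j)\,C_{j+1}(t'-x_j,t)&\hbox{if $t'-x_j$ is a tableau,}\\[3mm]
-\epsilon_jq^{-s}\,C_{j+1}(t',t+x_j)\,E(t,x_j)&\hbox{otherwise.}
\end{cases}
\]
In the cases of Theorem~\ref{roots}, ``tableau'' means an element of $\T$.
\end{prop}

\proof Let $X$ and $Y$ be the coefficients of $|t'\rangle$ in $e_jc_{j+1}^+|t\rangle$ and in $c_{j+1}^+e_j|t\rangle$. If $t'-x_j$ is not a tableau, then $x_{j+1}$ requires $x_j$, and $X=0$. If $t+x_j$ is not a tableau, then $x_j$ requires $x_{j+1}$, so $d=0$ and $Y=0$. These two cases exclude each other, and the formula holds in both.

Otherwise $x_j$ can be moved past $x_{j+1},\ldots,x_r$ through squares, in whichever order these atoms are added. By \eqref{sqE}, $X=\epsilon_j\,g(x_j,x_{j+1})\,Y$, where $g(x_j,x_{j+1})=[d-s]/[d]$. It remains to note that $1-q^{-s}[d]/[d-s]=q^{-d}/[1-sd]$. \qed

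The matrix elements of $c_j^-$ in $V_q(p)$ follow by adjointness from \eqref{norm}.

\section{Summary and conclusion}

The GZ description of the parastatistics Fock space does not depend on $q=1$ or on the integrality of the order. For $m,n\ge1$ and $q\ne-1$ it holds exactly when $q=1$, when $q$ is not a root of unity, or when $(q,p)$ is listed in Theorem~\ref{roots}. In all these cases the matrix elements come from the functions \eqref{psi}. Away from roots of unity, and at $q=1$, their dependence on $p$ is confined to one factor of \eqref{Gamma}. That factor governs the submodules, the character and unitarity.

For $mn=0$ all our existence statements hold, but the proof of necessity at roots of unity uses an odd isotropic root. We have not determined the exact list of orders in that case. It would also be interesting to extend the action to a twisted quantum affine superalgebra, with the $\psi_i^t$ as eigenvalues of the Cartan currents, and to compare the result with the modules of~\cite{KO,KLO}.

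\end{document}
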